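# A boundedness criterion for Volterra's predator–prey system with periodic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the system $\dot x=x(a-by)$, $\dot y=y(-c+dx)$, with coefficients periodic in time. When the coefficients are constant, all positive solutions are periodic. We determine exactly when all positive solutions are bounded in the periodic case: this happens if and only if a periodic rescaling of $x$ and $y$, together with a change of time, makes the coefficients constant. Every other system, however weak its time dependence, has unbounded solutions and positive topological entropy. If it is also real analytic, then most solutions starting from small populations are unbounded. The sizes of their successive outbreaks grow geometrically, at a rate given by an explicit relative entropy. The proofs rest on asymptotically sharp relations between the height of a large oscillation and its duration.

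## Section 1. Introduction, Statement of Results and Plan of the Proof

Let $a,b,c,d$ be real functions of period $1$. We assume that $b$ and $d$ are continuous and positive, and that $a$ and $c$ are bounded and measurable, with positive means $\bar a$ and $\bar c$. Volterra's equations for a prey population $x$ and a predator population $y$ are
$$
\dot x=x\,(a(t)-b(t)y),\qquad\qquad \dot y=y\,(-c(t)+d(t)x).\tag{1.1}
$$
By a solution we always mean one with $x,y>0$. Solutions exist for all time (Lemma 2.1). The *period map* $(x(0),y(0))\mapsto(x(1),y(1))$ preserves the area element $dx\,dy/xy$.

**Volterra's integral [V].** *If $a,b,c,d$ are constant, then $d\cdot x-c\log x+b\cdot y-a\log y$ is constant along solutions. Its level sets are one point and a family of closed curves filling the rest of the quadrant.*

Call (1.1) *reducible* if, after $x$ and $y$ are multiplied by suitable positive periodic Lipschitz functions, the four coefficients become positive constant multiples of a single positive function $\rho(t)$. In the time variable $\int\rho\,dt$, such a system is autonomous. Hence each of its solutions stays in a compact subset of the open quadrant.

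We ask whether solutions remain bounded for other periodic coefficients. For forced oscillators this is Littlewood's boundedness problem [L]. For many smooth superlinear oscillators the answer is yes, because invariant curves persist at high energy; see [Mor], [DZe].

For (1.1) there is a substantial theory of periodic and subharmonic solutions, see [HM], [DHZ], [DZa], and of their stability, see [O]. Chaotic dynamics has been found for particular coefficients, for instance when harvesting is switched on and off for long enough intervals; see [PiZ], [R]. Unbounded solutions are known to occur when the coefficients switch at *random* times [TDHS]. To our knowledge the boundedness problem for periodic coefficients has remained open.

The answer is expressed through the positive periodic functions
$$
P(t)=\int_{-\infty}^t d(s)\,e^{-\int_s^t a}\,ds,\qquad Q(t)=\int_t^{\infty}b(s)\,e^{-\int_t^s c}\,ds,\qquad \alpha=\frac dP,\qquad\gamma=\frac bQ.\tag{1.2}
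$$
The functions $\alpha,\gamma$ are continuous, and differentiation gives
$$
\dot P/P=\alpha-a,\qquad\qquad \dot Q/Q=c-\gamma.\tag{1.3}
$$
This has the following immediate consequence.

**Normal form.** *The means of $\alpha$ and $\gamma$ are $\bar a$ and $\bar c$. In the variables $X=Px$, $Y=Qy$, the system (1.1) becomes*
$$
\dot X=X(\alpha-\gamma Y),\qquad\qquad\dot Y=Y(-\gamma+\alpha X).\tag{1.4}
$$

Set
$$
\kappa=\frac{\alpha/\bar a}{\gamma/\bar c},\qquad\qquad \chi=\int_0^1\frac{\alpha}{\bar a}\,\log\kappa\;dt.\tag{1.5}
$$
Thus $\kappa$ is the ratio of two probability densities on $[0,1]$, and $\chi$ is their relative entropy. Either $\kappa\equiv1$, or else $\min\kappa<1<\max\kappa$ and $\chi>0$.

**Theorem 1.** *The following are equivalent.*

*(a) Every solution of (1.1) is bounded for $t\ge0$.*

*(b) The period map has zero topological entropy on every compact invariant subset of the open quadrant.*

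*(c) The system is reducible.*

*(d) $\kappa\equiv1$.*

*If these conditions fail, then some solution satisfies*
$$
\limsup_{t\to\infty}\frac{\min(x,y)}t>0,\qquad\qquad\liminf_{t\to\infty}\frac{\log(x+y)}{t}<0.\tag{1.6}
$$

The linear growth in (1.6) is optimal, since every solution has $x+y=O(t)$ by Lemma 2.1.

We say that a solution has an *outbreak of size $R$* at time $t$ if $X(t)=Y(t)=R>1$. Our second result shows that unbounded solutions are typical among large oscillations.

**Theorem 2.** *Suppose that $a,b,c,d$ are real analytic and that (1.1) is not reducible. Choose $(U,V)$ uniformly in $[0,E]^2$, and set $x(0)=e^{-U}$, $y(0)=e^{-V}$. With probability tending to $1$ as $E\to\infty$, the outbreaks at positive times form an infinite sequence $t_1<t_2<\cdots$ with*
$$
\lim_{n\to\infty}\frac{\log(t_{n+1}-t_n)}n=\lim_{n\to\infty}\frac{\log x(t_n)}n=\lim_{n\to\infty}\frac{\log y(t_n)}n=\chi>0,\tag{1.7}
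$$
*and the solution eventually leaves every compact subset of the open quadrant.*

Theorem 2 says nothing about small oscillations, which may be confined by invariant curves.

**Corollary 3.** *The system (1.1) is not reducible in either of the following cases.*

*(i) Exactly one of $a,b,c,d$ is non-constant.*

*(ii) (Seasonal harvesting.) The functions $b$, $d$ and $a+c$ are constant, and $a$ is not.*

*In these cases there are therefore unbounded solutions and positive topological entropy, whatever the amplitude of the variation.*

To prove the corollary, suppose that $\kappa\equiv1$. If $b$ and $c$ are constant, then so is $\gamma$, and hence $\alpha\equiv\bar a$. Then $d=\bar aP$ and $\dot P/P=\bar a-a$, so $a$ is constant if and only if $d$ is. The same argument applies with the pairs $(a,d)$ and $(c,b)$ exchanged, and this proves (i). In case (ii), $Q/P=b\alpha/(d\gamma)$ is constant, so (1.3) gives $\alpha+\gamma=a+c$. Hence $\alpha$ and $P$ are constant, and so is $a$, a contradiction.

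**Proof of Theorem 1.** By (1.4), (d) implies (c). We have seen that (c) implies (a). If (c) holds, each ergodic invariant measure of the period map is carried by a level set of Volterra's integral. This is a point or a circle, so the measure has zero entropy, and (b) follows from the variational principle.

It remains to show that if $\kappa\not\equiv1$, then (1.6) holds for some solution and (b) fails. We deduce both from the following statement, which allows us to prescribe the periods in which the outbreaks occur.

**Theorem 1′.** *Suppose that $\min\kappa<\kappa_-<1<\kappa_+<\max\kappa$. There is a constant $C$ such that the following holds for all sufficiently large $N$. Let $(k_n)_{n\in\mathbb Z}$ be integers whose gaps $N_n=k_n-k_{n-1}$ satisfy*
$$
N_n\ge N,\qquad\qquad\kappa_-\le N_{n+1}/N_n\le\kappa_+ .
$$
*Then there is a solution whose outbreaks form a sequence of times $t_n\in[k_n,k_n+1]$, with sizes $R_n\in[N_n/C,\,CN_n]$. Moreover $XY\le1$ on $[t_n+1,t_{n+1}-1]$, and $X=Y\le e^{-R_n/C}$ at some point of this interval.*

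First take $k_0=0$, $N_n=N$ for $n\le0$, and $N_{n+1}=\lfloor\kappa_+N_n\rfloor$ for $n\ge0$. For $N$ large the gaps grow geometrically, so $k_{n+1}=O(N_n)$. This gives (1.6).

Next take all sequences with $k_0=0$ and gaps in $\{N,N+3\}$. For the corresponding solutions, every time is within $N+4$ of an outbreak of bounded size. So they all stay in one compact subset of the open quadrant, and the closure of their values at integer times is a compact invariant set.

Suppose that two such sequences agree at $0,\dots,n-1$ and that $k_n'=k_n+3$. At time $t_n$ the first solution has $XY=R_n^2\geq 4$, while the second has $XY\le1$. By Gronwall's inequality their values at time $k_n$ are a distance at least $\delta$ apart, with $\delta>0$ independent of the sequences. We obtain $2^n$ orbits which are $\delta$-separated within $n(N+3)$ iterations. The entropy is therefore at least $(\log2)/(N+3)$. ∎

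**Outline of the proofs of Theorems 1′ and 2.** Write $u=\log X$, $v=\log Y$, and
$$
I=e^u-v,\qquad\qquad J=e^v-u.
$$
The advantage of the normal form lies in the identities
$$
\dot I=\gamma\,(1-XY),\qquad\qquad\dot J=-\alpha\,(1-XY).\tag{1.8}
$$
On a large oscillation, $XY$ is negligible except very close to an outbreak. Away from outbreaks, $I$ and $J$ therefore move at average speeds $\bar c$ and $-\bar a$. At an outbreak they jump, and the ratio of the jumps depends on the value of $\alpha/\gamma$ at that instant.

In Proposition 2.3 we deduce that the gap following an outbreak at time $t$ is asymptotically $\kappa(t)$ times the gap preceding it. Theorem 1′ follows by the intermediate value theorem. The argument is the method of stretching along paths [PaZ], and the statement is analogous to the prescription of return times in the Sitnikov problem [Mos].

For Theorem 2 we need these asymptotics with two derivatives (Propositions 2.5 and 2.6). They show that the times of successive large outbreaks, taken modulo $1$, behave like independent samples from the density $\alpha/\bar a$. The logarithm of the size then resembles a random walk with drift $\chi$. We make this precise in Lemma 2.7 and Proposition 2.8, using Dolgopyat's method of standard pairs [D]. A drift of the same kind causes exponential Fermi acceleration in certain time-dependent billiards; see [GRST], and [Z] for a rigorous example.

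## Section 2. Estimates and Proofs

Fix constants $0<m\le M$ with $m\le\alpha,\gamma\le M$. The letter $C$ denotes large constants, which may change from line to line. Unless stated otherwise they depend only on the coefficients, and all estimates are uniform in the time of the outbreak.

We use the equations in the form
$$
\dot u=\alpha-\gamma Y,\qquad\dot v=-\gamma+\alpha X,\qquad\frac d{dt}(v-u)=\alpha(X-1)+\gamma(Y-1).\tag{2.1}
$$
At a zero of $v-u$, the last expression is positive if $X=Y>1$ and negative if $X=Y<1$. Also $I=J$ exactly when $X=Y$.

The form of (1.4) is unchanged if we reverse time and exchange $X\leftrightarrow Y$, $\alpha\leftrightarrow\gamma$, $I\leftrightarrow J$. We call this operation *reflection*.

**Lemma 2.1.** *Every solution exists for all time, and $X+Y=O(t)$ as $t\to\infty$.*

**Proof.** On a bounded forward interval, (2.1) bounds $u$ from above, then $v$ from above, and then both from below. By reflection the same holds backwards.

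By (1.8) we have $\dot I\le M$, so $X\le I(0)+Mt+\log Y$ for $t\ge0$. The function $Z=(M/m)X+Y$ satisfies $\dot Z\le(M^2/m)X-mY$. These two inequalities show that $\dot Z<0$ whenever $Z\ge C(1+t)$, with $C$ depending on the solution. Hence $Z=O(t)$. ∎

**Lemma 2.2.** *Suppose that a solution has an outbreak of sufficiently large size $R$ at time $t_0$. Then there is a first time $t_*>t_0$ at which $X=Y$, and $1<t_*-t_0\le CR$. We have*
$$
\dot X<0,\qquad X\le Re^{-R(t-t_0)/C},\qquad R/C\le Y\le CR\qquad\text{on }[t_0,t_0+1],\tag{2.2}
$$
$$
X\le e^{-R/C},\qquad Y\le CRe^{-(t-t_0)/C}\qquad\text{on }[t_0+1,t_*].\tag{2.3}
$$
*Moreover, as $R\to\infty$,*
$$
I(t_*)=\int_{t_0}^{t_*}\gamma\,dt+o(R),\qquad J(t_*)=R\Big(1+\frac{\alpha(t_0)}{\gamma(t_0)}\Big)-\int_{t_0}^{t_*}\alpha\,dt+o(R).\tag{2.4}
$$

We call $t_*$ the *trough* following the outbreak.

**Proof.** Since $\dot v\ge-M$, we have $Y\ge Re^{-M}$ on $[t_0,t_0+1]$. On this interval, therefore, $\dot u\le-R/C$ and $v-u$ is strictly increasing. It follows that $\int_{t_0}^{t_0+1}X\,dt\le C$, and then $\dot v\le MX$ gives $Y\le CR$. This proves (2.2). In particular $X(t_0+1)\le e^{-2\delta R}$ for a fixed $\delta>0$.

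Let $[t_0+1,t')$ be the maximal interval on which $X<\min(Y,m/2M)$. There $\dot v\le-m/2$, which gives the bound for $Y$ in (2.3). Since $\dot u\le M$, we have $X\le e^{-\delta R}$ as long as $t-t_0-1\le\delta R/M$. At later times in the interval, $X<Y\le e^{-R/C}$. So (2.3) holds on $[t_0+1,t')$.

If $t'$ were infinite, then $Y\to0$ and eventually $\dot u\ge m/2$, contradicting the bound on $X$. Thus $t'$ is finite and $X=Y$ there, that is, $t'=t_*$.

From $\gamma XY=\alpha X-\dot X$ and (2.2) we get $\int_{t_0}^{t_0+1}\gamma XY\,dt=R+O(1)$. By (2.2) and (2.3), the integral of $XY$ over $[t_0+R^{-1/2},t_*]$ tends to zero. Since $\alpha/\gamma$ is uniformly continuous,
$$
\int_{t_0}^{t_*}\gamma XY\,dt=R+O(1),\qquad\int_{t_0}^{t_*}\alpha XY\,dt=\frac{\alpha(t_0)}{\gamma(t_0)}R+o(R).
$$
Now integrate (1.8), starting from $I(t_0)=J(t_0)=R-\log R$, to obtain (2.4). Finally, $I(t_*)=J(t_*)$ and (2.4) give $t_*-t_0\le CR$. ∎

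Define
$$
S(t,R)=\frac{R}{\bar c}\Big(1+\frac{\gamma(t)}{\alpha(t)}\Big),\qquad\text{so that}\qquad\kappa(t)S(t,R)=\frac R{\bar a}\Big(1+\frac{\alpha(t)}{\gamma(t)}\Big).\tag{2.5}
$$

**Proposition 2.3.** *An outbreak $(t_0,R)$ of sufficiently large size is followed by a next outbreak $(t_1,R_1)$, which depends continuously on $(t_0,R)$. The trough $t_*$ is the only zero of $X-Y$ between them. As $R\to\infty$,*
$$
t_1-t_0=(1+o(1))\,\kappa(t_0)\,S(t_0,R)=(1+o(1))\,S(t_1,R_1).\tag{2.6}
$$
*Furthermore $t_*\in[t_0+1,t_1-1]$, and $XY\le1$ on this interval.*

**Proof.** At the trough, $X=Y\le e^{-R/C}$. While $Y\le m/2M$ we have $\dot X\ge\alpha X/2$. This cannot last for ever, since $X\to\infty$ would force $\dot v\to\infty$. Let $t'>t_*$ be the first time at which $Y=m/2M$, and put $K=X(t')$. Then
$$
R/C\le v(t')-v(t_*)\le\int_{t_*}^{t'}\alpha X\,dt\le2K.
$$
On $[t_*,t']$ we have $Y<1$, so $v-u$ has negative derivative at each of its zeros. Hence $X>Y$ on $(t_*,t']$.

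The function $Z=X+(M/m)Y$ satisfies $\dot Z\ge-MZ$. So on $[t',t'+1]$, for as long as $X\ge Y$, we have $K/C\le X\le Ke^M$ and $\dot v\ge K/C$. Since $K$ is large, $Y$ overtakes $X$ within this interval. The first time at which they are equal is an outbreak $t_1$, of size $R_1\ge R/C$. The zeros $t_0,t_*,t_1$ of $v-u$ are consecutive and simple, which gives the continuous dependence.

Now apply the reflection of Lemma 2.2 at $t_1$. It leads back to the same trough, and gives
$$
J(t_*)=\int_{t_*}^{t_1}\alpha\,dt+o(R_1),\qquad I(t_*)=\bar c\,S(t_1,R_1)-\int_{t_*}^{t_1}\gamma\,dt+o(R_1).
$$
Comparing with (2.4), we find
$$
\int_{t_0}^{t_1}\alpha\,dt=\bar a\,\kappa(t_0)S(t_0,R)+o(R+R_1),\qquad\int_{t_0}^{t_1}\gamma\,dt=\bar c\,S(t_1,R_1)+o(R+R_1).
$$
The left sides are $\bar a(t_1-t_0)+O(1)$ and $\bar c(t_1-t_0)+O(1)$. It follows first that $R_1\le CR$, and then that (2.6) holds. The last assertion follows from Lemma 2.2 and its reflection. ∎

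**Proof of Theorem 1′.** Let $\kappa$ attain its minimum at $\tau_-\in[0,1]$ and its maximum at $\tau_+\in[0,1]$. Let $\Delta$ be the closed interval between these points. Choose $\delta\in(0,1)$ with
$$
(1+\delta)^2\min\kappa<\kappa_-,\qquad\qquad(1-\delta)^2\max\kappa>\kappa_+,
$$
and consider the compact sets of outbreaks
$$
D_n=\{(t,R):\ t\in k_n+\Delta,\ \ |S(t,R)-N_n|\le\delta N_n\}.
$$
Call a path in $D_n$ a *crossing* if it joins $t=k_n+\tau_-$ to $t=k_n+\tau_+$. The curve $S=N_n$ is an example. Write $F$ for the map taking an outbreak to the next one.

We claim that for $N$ large, every crossing of $D_n$ has a subpath which $F$ maps to a crossing of $D_{n+1}$. At the end $t=k_n+\tau_-$, by (2.6), the following gap is at most
$$
(1+\delta)^2N_n\min\kappa<\kappa_-N_n-2\le N_{n+1}-2.
$$
So the next outbreak comes before time $k_{n+1}$. In the same way, at the other end it comes after time $k_{n+1}+1$.

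By continuity, there is a subpath along which the time of the next outbreak stays in $k_{n+1}+\Delta$ and runs from one end of this interval to the other. On this subpath the gap is $N_{n+1}+O(1)$. The second equality in (2.6) then shows that its image lies in $D_{n+1}$. This proves the claim.

Starting with a crossing of $D_{-j}$ and applying the claim $2j$ times, we get an orbit segment of $F$ with $(t_n,R_n)\in D_n$ for $|n|\le j$. By compactness and a diagonal argument, there is an orbit with $(t_n,R_n)\in D_n$ for all $n\in\mathbb Z$. By Proposition 2.3 and (2.3), the corresponding solution has all the stated properties. ∎

This completes the proof of Theorem 1. **For the rest of this section the coefficients are real analytic and $\kappa\not\equiv1$.** Then $\alpha$ and $\gamma$ are real analytic too. Set
$$
A(t)=\int_0^t\alpha,\qquad\Gamma(t)=\int_0^t\gamma,\qquad z=(\xi,\eta)=(\Gamma-I,\ A+J).
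$$
By (1.8),
$$
\dot z=(\gamma,\alpha)\,XY.\tag{2.7}
$$
We call a quantity *negligible* if it is $O(R^{-K})$ for every $K$.

**Lemma 2.4.** *Fix $C_0$. Suppose that $|s'-s|\le C_0R$, and that a solution satisfies $X+Y\le C_0R$ and $XY\le e^{-\sqrt R/C_0}$ between the times $s$ and $s'$. For $R$ large, nearby solutions are parametrized by $z(s)$. Regard $z(s')-z(s)$ as a function of $(s,s',z(s))$. At the given solution, this function and its partial derivatives of order at most two are negligible.*

**Proof.** The Jacobian of $(u,v)\mapsto(I,J)$ is $XY-1$, and
$$
du=\frac{dJ+Y\,dI}{XY-1},\qquad\qquad dv=\frac{dI+X\,dJ}{XY-1}.
$$
So $(t,z)$ are coordinates near the given arc of the solution. Each partial derivative of $XY$ with respect to $(I,J)$ equals $XY$ times a polynomial in $X$, $Y$ and $(XY-1)^{-1}$.

Hence the right side of (2.7), as a function of $(t,z)$, is negligible along the arc together with its derivatives of order at most two. The time interval has length $O(R)$. The conclusion follows from the first and second variational equations and Gronwall's inequality. ∎

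The *label* of a trough is the value of $z$ there. Given a large outbreak $(t_0,R)$, let $(\xi_+,\eta_+)$ be the label of the following trough, and $(\xi_-,\eta_-)$ that of the preceding one. Put $r=\log R$. We write $O_2(R^k)$ for a function which is $O(R^k)$ together with its derivatives of order at most two in $(t_0,r)$.

**Proposition 2.5.** *With $S=S(t_0,R)$ and $\kappa=\kappa(t_0)$,*
$$
\xi_+=\Gamma(t_0)+\log(\bar a\kappa S)+O_2(R^{-1/2}),\qquad\eta_+=A(t_0)+\bar a\kappa S+O_2(R^{1/2}),\tag{2.8}
$$
$$
\eta_-=A(t_0)-\log(\bar cS)+O_2(R^{-1/2}),\qquad\xi_-=\Gamma(t_0)-\bar cS+O_2(R^{1/2}).\tag{2.9}
$$

**Proof.** Reflection replaces $(\xi,\eta)$ by $(-\eta,-\xi)$, so it suffices to prove (2.8). By (2.2), just after the outbreak we may write $X=Re^{-s}$, $Y=R\zeta$, and use $s$ as the independent variable. Then
$$
\frac{dt}{ds}=\frac1{R\gamma\zeta-\alpha},\qquad\frac{d\zeta}{ds}=\frac{\alpha e^{-s}-\gamma/R}{\gamma-\alpha/(R\zeta)},\qquad t(0)=t_0,\quad\zeta(0)=1.\tag{2.10}
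$$

Fix a real point $(\hat t_0,\hat r)$, and put $\hat R=e^{\hat r}$ and $s_1=\hat R^{1/2}$. We solve (2.10) for $0\le s\le s_1$, letting $(t_0,r)$ range over the complex polydisc of radius $\delta$ about this point. Here $\delta$ is fixed so that $\alpha$ and $\gamma$ are holomorphic and nonzero, with $\operatorname{Re}(\alpha/\gamma)>0$, on the strip $|\operatorname{Im}t|\le2\delta$.

Put $\mu=\alpha(t_0)/\gamma(t_0)$ and $\zeta_0(s)=1+\mu(1-e^{-s})$, so that $\operatorname{Re}\zeta_0\ge1$. As long as $|\zeta-\zeta_0|\le1/2$ and $|t-t_0|\le\delta$, the first equation gives $t-t_0=O(s/\hat R)$. The second then gives
$$
\frac{d\zeta}{ds}=\frac{\alpha(t)}{\gamma(t)}e^{-s}+O(1/\hat R)=\mu e^{-s}+O(1/\hat R).
$$
Thus $t-t_0$ and $\zeta-\zeta_0$ are $O(\hat R^{-1/2})$. It follows that the solution exists up to $s_1$ and is holomorphic in $(t_0,r)$.

At $s=s_1$ we have $u=r-s_1$ and $v=r+\log\zeta$. Hence, throughout the polydisc,
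$$
\xi=\Gamma(t_0)+r+\log(1+\mu)+O(\hat R^{-1/2}),\qquad\eta=A(t_0)+R(1+\mu)+O(\hat R^{1/2}).
$$
By Cauchy's inequalities the same bounds hold for the derivatives of the errors at the centre. Since $R(1+\mu)=\bar a\kappa S$, this is (2.8) with the value of $z$ at time $t(s_1)$ in place of the label.

We now return to real parameters. By (2.2) and (2.3), Lemma 2.4 applies between $t(s_1)$ and $t_*$. The time $t_*$ solves $I=J$, that is
$$
A(t)+\Gamma(t)-\xi(t)-\eta(t)=0,\tag{2.11}
$$
and the $t$-derivative of the left side is $(\alpha+\gamma)(1-XY)\ge m$ there. So the first and second derivatives of $t(s_1)$, $z(t(s_1))$ and $t_*$ with respect to $(t_0,r)$ are bounded by powers of $R$. By Lemma 2.4 and the chain rule, $z(t_*)-z(t(s_1))$ is negligible with two derivatives. ∎

For a trough with label $(\xi,\eta)$, define
$$
L=\frac\eta{\bar a}-\frac\xi{\bar c},\qquad\ell=\log L,\qquad\psi=\frac{\eta+\log(\bar cL)}{\bar a}.\tag{2.12}
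$$
To each large outbreak we assign the values $(\psi,\ell)$ of the preceding trough. Define $g$ by $g(A(t)/\bar a)=\log\kappa(t)$. Then $g$ is real analytic, non-constant and $1$-periodic, and by (1.5) its mean is $\chi$.

**Proposition 2.6.** *The functions $(\psi,\ell)$ are coordinates on the set of large outbreaks, and their range contains a half-plane $\ell>\ell_0$. In these coordinates the next outbreak is given by*
$$
\ell_1=\ell+g(\psi)+O_2(e^{-\ell/2}),\qquad\qquad\psi_1=e^{\ell_1}+W(\psi,\ell).\tag{2.13}
$$
*Here $O_2$ refers to derivatives in $(\psi,\ell)$, and the first and second derivatives of $W$ are bounded.*

**Proof.** The function $A/\bar a-\Gamma/\bar c$ is periodic. So (2.9) gives $L=S+O_2(R^{1/2})$, and then
$$
\psi=A(t_0)/\bar a+O_2(R^{-1/2}),\qquad\qquad\ell=\log S+O_2(R^{-1/2}).\tag{2.14}
$$
The map $(t_0,r)\mapsto(A(t_0)/\bar a,\log S)$ is a diffeomorphism of the plane, and both it and its inverse have bounded derivatives of orders one to three. Composing (2.14) with the inverse gives a map which is $C^2$-close to the identity on a half-plane $r>r_0$. Such a map is a diffeomorphism onto a set containing a smaller half-plane. This proves the first assertion, and shows that $O_2$ has the same meaning in both systems of coordinates.

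The trough preceding the next outbreak has label $(\xi_+,\eta_+)$. By (2.8), $\ell_1=\log(\kappa S)+O_2(R^{-1/2})$. With (2.14) this gives the first formula in (2.13). By (2.12) the second holds with
$$
W=\frac{\xi_+}{\bar c}+\frac{\ell_1+\log\bar c}{\bar a},
$$
and the derivatives of this function are bounded by (2.8). ∎

An *admissible curve of level $\lambda$* is a $C^2$ graph $\ell=h(\psi)$ over an interval $[j,j+1]$, $j\in\mathbb Z$, together with a positive $C^1$ probability density $\omega$ on this interval, such that
$$
\min h=\lambda,\qquad|h'|\le e^{-\lambda/2},\qquad|h''|\le1,\qquad|(\log\omega)'|\le e^{-\lambda/2}.
$$
In particular $\omega=1+O(e^{-\lambda/2})$.

**Lemma 2.7.** *There is $\beta\in(0,1/2)$ with the following property. From an admissible curve of large level $\lambda$ one can remove a set of probability at most $Ce^{-\beta\lambda}$, and cut the rest into finitely many arcs, so that (2.13) takes each arc, with its conditional probability, to an admissible curve. The level of this image equals*
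$$
\lambda+g(\psi)+O(e^{-\lambda/2})\tag{2.15}
$$
*for every $\psi$ in the arc.*

**Proof.** Write $L=e^\lambda$. Let $f(\psi)$ and $\Psi(\psi)$ be the values of $\ell_1$ and $\psi_1$ along the curve. By (2.13),
$$
f=\lambda+g+O(L^{-1/2}),\qquad f'=g'+O(L^{-1/2}),\qquad f''=O(1),
$$
$$
\Psi'=e^ff'+O(1),\qquad\Psi''=O(L).
$$
The function $g'$ has finitely many zeros in a period. Let $\nu$ be their largest order, put $\beta=1/(10\nu)$, and remove the points within $L^{-\beta}$ of a zero. A bounded number of intervals remain. On each of them $|g'|\ge L^{-1/10}/C$, and hence $|\Psi'|\ge L^{9/10}/C$.

Cut these intervals at the points where $\Psi$ is an integer. Remove the incomplete pieces at their ends, which have total length $O(L^{-9/10})$. Each remaining arc is mapped to a graph $h_1$ over a unit interval, with a density $\omega_1$, and
$$
h_1'=\frac{f'}{\Psi'}=O(L^{-9/10}),\qquad h_1''=\frac{f''}{\Psi'^2}-\frac{f'\Psi''}{\Psi'^3}=O(L^{-17/10}),
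$$
$$
(\log\omega_1)'=\frac{(\log\omega)'}{\Psi'}-\frac{\Psi''}{\Psi'^2}=O(L^{-4/5}).
$$
The first bound and the formula for $f$ give (2.15). In particular the new level is $\lambda+O(1)$, so for large $\lambda$ the three bounds show that the image is admissible. ∎

**Proposition 2.8.** *Let $\lambda_0$ be large. For all points of the segment $[j,j+1]\times\{\lambda_0\}$ outside a set of length at most $Ce^{-\lambda_0/C}$, every forward iterate $(\psi_n,\ell_n)$ under (2.13) is defined, and $\ell_n/n\to\chi$.*

**Proof.** The segment, with the uniform density, is admissible. Apply Lemma 2.7 to it, then to each of the resulting curves, and so on. Stop following a point when it is removed, or when its curve has level below $\lambda_0/2$. Let $\mathcal F_n$ be the finite $\sigma$-algebra on the segment generated by the first $n$ subdivisions.

Let $\lambda_n$ be the level of the curve containing the $n$-th iterate of a point. If the point was removed or stopped, so that there is no such curve, put $\lambda_n=\lambda_{n-1}+\chi$ instead. Then $\lambda_n$ is $\mathcal F_n$-measurable and has bounded increments.

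Put $e_n=\mathbb E[\lambda_{n+1}-\lambda_n\mid\mathcal F_n]$. At points still being followed, Lemma 2.7 gives
$$
e_n=\int_0^1g\,d\psi+O(e^{-\beta\lambda_n})=\chi+O(e^{-\beta\lambda_n}).
$$
Elsewhere $e_n=\chi$. So $e_n\ge\chi/2$ everywhere. The martingale $\mathcal M_n=\lambda_n-\lambda_0-\sum_{i<n}e_i$ has bounded increments, and the Azuma–Hoeffding inequality gives
$$
\mathbb P\Big(\mathcal M_n<-\frac{\lambda_0}2-\frac{n\chi}4\Big)\le\exp\Big(-\frac{(\lambda_0/2+n\chi/4)^2}{Cn}\Big)\le e^{-(\lambda_0+n)/C}.
$$
Summing over $n$, we find that outside a set of probability $Ce^{-\lambda_0/C}$,
$$
\lambda_n\ge\lambda_0/2+n\chi/4\qquad\text{for all }n.\tag{2.16}
$$
The probability that a point satisfies (2.16) and is removed at some step is at most
$$
\sum_{n\ge0}Ce^{-\beta(\lambda_0/2+n\chi/4)}\le Ce^{-\lambda_0/C}.
$$
All other points satisfying (2.16) are followed for ever. For them $e_n\to\chi$ and $\ell_n-\lambda_n\to0$. Since $\mathcal M_n/n\to0$ almost surely, the proposition follows. ∎

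**Proof of Theorem 2.** Call a label *good* if the outbreaks after its trough satisfy $\ell_n/n\to\chi$. By (2.14), (2.5) and (2.6), such a solution satisfies (1.7). By (2.2), (2.3) and their reflections, it eventually leaves every compact subset of the open quadrant. It remains to pass from labels to initial values.

Fix $\delta\in(0,1)$, allow the constants to depend on it, and consider the square of labels
$$
\mathcal Q=\{(\xi,\eta):\ \delta E\le-\xi\le E,\ \ \delta E\le\eta\le E\}.
$$
On $\mathcal Q$ we have $E/C\le L\le CE$. By Proposition 2.6, for large $E$ each point of $\mathcal Q$ is the label of exactly one trough of one solution. By (2.12), area in the $(\xi,\eta)$-plane is $\bar a\bar c\,d\psi\,dL$. For fixed $L$, the values of $\psi$ occurring in $\mathcal Q$ are covered by $O(E)$ unit intervals. So Proposition 2.8 and Fubini's theorem show that the good labels in $\mathcal Q$ have area $(1-\delta)^2E^2-o(E^2)$.

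Take a label in $\mathcal Q$. By Proposition 2.3 and its reflection, there are outbreaks on both sides of its trough $t_*$, with sizes comparable to $E$. By (2.8) and (2.9) they occur at the times
$$
\xi/\bar c+O(\log E)\le-E/C\qquad\text{and}\qquad\eta/\bar a+O(\log E)\ge E/C.
$$
Hence (2.3) and its reflection give $X,Y\le e^{-E/C}$ between the times $0$ and $t_*$.

The label determines $t_*$ through (2.11). By Lemma 2.4, the map from the label to $z(0)$ is therefore within $o(1)$ of the identity in the $C^1$ norm. At time $0$ we have $\xi=v-X$ and $\eta=Y-u$. Thus the map
$$
(\xi,\eta)\ \longmapsto\ (U,V)=\big(\log P(0)-u(0),\ \log Q(0)-v(0)\big)
$$
equals $(\eta,-\xi)+O(1)$ on $\mathcal Q$, and its Jacobian has absolute value $1+o(1)$. It is injective, because a solution has only one trough between the two outbreaks surrounding time $0$.

The good labels therefore account for a subset of $[0,E]^2$ of area $(1-\delta)^2E^2-o(E^2)$. Since $\delta$ is arbitrary, the theorem is proved. ∎

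## Appendix. Explicit formulas for reducibility and for weak forcing

For smooth coefficients, condition (d) of Theorem 1 can be tested without computing the integrals (1.2).

**Lemma A.1.** *Suppose that the coefficients are $C^2$. Put $\tilde a=a+\dot d/d$, $\ \tilde c=c-\dot b/b$ and $w=\tilde a+\tilde c$. All solutions of (1.1) are bounded if and only if*
$$
w>0\qquad\text{and}\qquad\frac{\dot w}w=\frac{\bar c\,\tilde a-\bar a\,\tilde c}{\bar a+\bar c}.\tag{A.1}
$$

**Proof.** By (1.2) and (1.3),
$$
\alpha+\dot\alpha/\alpha=\tilde a,\qquad\qquad\gamma-\dot\gamma/\gamma=\tilde c.\tag{A.2}
$$
These equations are linear in $1/\alpha$ and $1/\gamma$, and $\tilde a,\tilde c$ have nonzero means. So each has only one positive periodic solution.

If $\alpha=\bar a\rho$ and $\gamma=\bar c\rho$, then adding the equations gives $w=(\bar a+\bar c)\rho$, and the first equation becomes (A.1). Conversely, suppose that (A.1) holds, and put $\rho=w/(\bar a+\bar c)$. Then $\bar a\rho$ and $\bar c\rho$ solve (A.2), so $\kappa\equiv1$. ∎

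**Lemma A.2.** *If $a(t)=\bar a+\varepsilon\cos2\pi t$ and $b,c,d$ are constant, then as $\varepsilon\to0$,*
$$
\chi=\frac{\varepsilon^2}{4(\bar a^2+4\pi^2)}+O(\varepsilon^3).
$$

**Proof.** Here $\gamma=c$, so $\kappa=\alpha/\bar a$ has mean $1$. Linearizing (A.2) gives
$$
\kappa=1+\varepsilon\,\frac{\bar a\cos2\pi t+2\pi\sin2\pi t}{\bar a^2+4\pi^2}+O(\varepsilon^2).
$$
The result follows from $\chi=\int_0^1\kappa\log\kappa\,dt=\frac12\int_0^1(\kappa-1)^2\,dt+O(\varepsilon^3)$. ∎
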